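\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbf P}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Real Cayley cubics through fifteen points\\ and curves of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are $305$ four-nodal cubic surfaces through $15$ general points of
projective three space. We show that for suitable real points all of them are
real, which answers a question of Ranestad and Sturmfels. The same result holds
over any large field of characteristic zero, in particular over the $p$-adic
numbers. The points lie close to a canonical curve of genus four. The
two-torsion of its Jacobian accounts for $255$ of the surfaces and the zeros of
an explicit one-form account for the other $50$.
\end{abstract}

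\maketitle

A Cayley cubic is a cubic surface in $\PP^3$ with four nodes. These surfaces
form a family of dimension $15$, and Vainsencher \cite{Va} showed that $305$ of
them pass through $15$ general points. Ranestad and Sturmfels asked whether one
can choose $15$ real points for which all $305$ surfaces are real
(\cite{RS}, Question 9). This is the four-nodal case of the fifth of the ten
open problems at the end of their paper.

Questions of this kind are surveyed in \cite{So}. The answer is known to be
positive for the $3264$ conics tangent to five conics \cite{RTV}, and for
Schubert problems on Grassmannians, where Vakil \cite{Vk} also treats fields
other than $\RR$. In both cases one specializes the conditions, solves the
special problem and deforms back, and we follow the same general plan. Real
nodal surfaces through given points have been studied by tropical methods.
These give asymptotic lower bounds in large degree \cite{MMSS}, and they show
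that at least $58$ of the $280$ binodal cubics through $17$ points can be real
\cite{BG}.

For Cayley cubics there is a classical specialization. A general canonical curve
of genus four lies on $255$ Cayley cubics, one for each point of order two on
its Jacobian (\cite{Co}, \cite{Ca}, \cite{BS}). On a real curve with five
components all these points are real, cf.\ \cite{GH}, and this gives $255$ real
solutions. As a referee of \cite{RS} pointed out (see section 4 there), the
missing $50$ are absorbed by the reducible cubics which contain the quadric
through the curve.

In this paper we locate these $50$ surfaces. When the points are moved off the
quadric, they emerge from unions of the quadric and a tangent plane, and the
points of tangency are the zeros of a one-form which depends on the direction of
the motion. We take for the curve a fibre product of two triple covers of
$\PP^1$, and we put $13$ of the points on a second fibre product. Both curves are
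given by $2\times2$ determinants. One coefficient of the one-form then vanishes
on twelve lines of the quadric, and the $50$ zeros can be found one line at a
time.

We carry this out over a field of Laurent series. As a consequence we find that
over $\RR$, over $\QQ_p$, and in fact over any large field of characteristic
zero, there is a Zariski dense set of configurations of $15$ rational points for
which all $305$ Cayley cubics are defined over the field (Theorem \ref{main}).

\section{Cayley cubics and curves of genus four}

\subsection{}
In this section we fix the notation and state the known results that we use.
All fields have characteristic zero. We write $L$ and $W$ for the spaces of
linear and of cubic forms in $x_0,\ldots,x_3$. A surface is said to be defined
over a field if it has an equation over that field. No condition is imposed on
its nodes.

\subsection{Symmetroids}\label{symmetroids}
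A symmetroid is a non-zero element of $W$, or the surface it defines, which is
the determinant of a symmetric $3\times3$ matrix of linear forms. Over an
algebraically closed field the Cayley cubics form one orbit, that of
$$
x_0x_1x_2+x_0x_1x_3+x_0x_2x_3+x_1x_2x_3,
$$
and this orbit is open and dense in the variety of symmetroids
(\cite{Do}, section 9.3.3, \cite{BS}, section 3). The equations of Cayley cubics
thus form a smooth variety $\cC\subset W$ of dimension $16$. The four nodes of
$S\in\cC$ span $\PP^3$, and the tangent space to $\cC$ at $S$ consists of the
cubic forms which vanish at the nodes.

\subsection{Fifteen points}\label{U}
The symmetroids which are not Cayley cubics lie in a subvariety of $\PP(W)$ of
dimension at most $14$, so none of them contains $15$ general points. Hence
there is a dense Zariski open subset $U\subset(\PP^3)^{15}$, defined over $\QQ$,
such that any symmetroid through a configuration $p\in U$ is a Cayley cubic and
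such that the Cayley cubics through $p$ are the fibres of a finite \'etale cover
of $U$. The degree of this cover is $305$ (\cite{Va}, see also \cite{RS},
Question 7).

\subsection{Curves of genus four}\label{255}
Let $Q=x_1x_2-x_0x_3$. We also write $Q$ for the quadric $Q=0$, which we identify
with $\PP^1\times\PP^1$ by $(u,v)\mapsto(1,u,v,uv)$. A smooth curve $C\subset Q$
of bidegree $(3,3)$ is a canonical curve of genus four. It is cut out on $Q$ by a
cubic form $F$, and the cubic forms which vanish on $C$ form the five dimensional
space
$$
\Lambda_C=\langle F\rangle\oplus Q\cdot L.
$$
For $C$ in a dense Zariski open subset of $|\cO_Q(3,3)|$, there is a natural
bijection between the Cayley cubics which contain $C$ and the $255$ non-zero
points of $J(C)[2]$, and it is compatible with the action of the Galois group
(\cite{Ca}, Theorem 1.5, \cite{BS}, section 1).

\subsection{Large fields}\label{large}
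A field $k$ is large if any smooth irreducible curve over $k$ with a $k$-point has
infinitely many. The fields $\RR$ and $\QQ_p$ are large. If $k$ is large, then a
variety over $k$ which has a point over $k((\tau))$ has a point over $k$
(\cite{Po}, Proposition 1.1).

From now on we work over $K=k((\tau))$, and words like small and close refer to
the $\tau$-adic topology. A non-empty open subset of $K^n$ is Zariski dense, and
the implicit function theorem holds over $K$ (\cite{Se}, Part II, Chapter III).
In particular, a simple root in $\PP^1(K)$ of a binary form moves to a simple
root in $\PP^1(K)$ if the coefficients are changed slightly. Similarly, given a
finite \'etale cover of a smooth variety, the set of $K$-points whose fibre
consists of $K$-points is open.

\subsection{Regular solutions}\label{regular}
Let $p=(p_1,\ldots,p_{15})$ be vectors in $K^4$ which impose independent
conditions on cubics, and let $\Lambda(p)\subset W$ be the five dimensional space
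of forms which vanish on them. We call a non-zero $S\in\Lambda(p)$, with
coefficients in $K$, a \emph{regular solution} for $p$ in either of the following
two cases:
\begin{enumerate}
\item[(i)] $S\in\cC$ and $T_S\cC+\Lambda(p)=W$;
\item[(ii)] $S=\det M$ for a symmetric matrix $M$ of linear forms over $K$, and
$T_M+\Lambda(p)=W$, where $T_M$ is the image of the differential of $\det$ at $M$.
\end{enumerate}
These conditions say that evaluation at the $p_j$ is a submersion to $K^{15}$, on
$\cC$ at $S$ in the first case and on the space of matrices at $M$ in the second.
So if $p'$ is close enough to $p$, there is a regular solution for $p'$ as close
to $S$ as we wish.

\section{Moving the points off the quadric}

\subsection{}\label{datum}
We consider triples $(F,p,c)$ over $K$ of the following type. The cubic form $F$
cuts out a smooth curve $C$ on $Q$, the $p_j=(1,u_j,v_j,u_jv_j)$ are $15$ points
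of $C$ with $\Lambda(p)=\Lambda_C$, and $c=(c_1,\ldots,c_{15})\in K^{15}$. We move
the points as follows:
$$
p_j(t)=p_j+(0,0,0,tc_j),\qquad\text{so}\quad Q(p_j(t))=-tc_j.
$$
Fix a complement $W'$ of $\Lambda_C$ in $W$. For small $t$ and $S\in\Lambda_C$
there is a unique $S_t\in\Lambda(p(t))$ with $S_t-S\in W'$. It is linear in $S$
and analytic in $t$. For $h\in L$ let $E_h\in W'$ be the form with
$$
E_h(p_j)=c_j\,h(p_j),\qquad 1\leq j\leq15.
$$
Evaluating at the $p_j(t)$ we find
$$
(Qh)_t=Qh+tE_h+O(t^2).
$$

\subsection{The one-form $\sigma$}\label{sigma}
The tangent plane to $Q$ at $q=(u,v)$ is defined by
$$
H_q=x_3-vx_1-ux_2+uvx_0,\qquad\text{and}\qquad H_q(p_j)=(u-u_j)(v-v_j).
$$
For $q\notin C$ and $S\in W$ let $j_q(S)\in K\oplus K^2$ consist of the value and
the differential at $q$ of the function $S/F$ on $Q$. We define $\sigma(q)\in K^2$
to be the second component of $j_q(E_{H_q})$. Thus $\sigma$ is a one-form on the
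complement of $C$ in the $(u,v)$-plane. It does not change if we add elements of
$\Lambda_C$ to the $E_h$. A zero of $\sigma$ is non-degenerate if the Jacobian
matrix of $q\mapsto\sigma(q)$ is invertible there.

\subsection{Reducible symmetroids}\label{reducible}
Put $X=x_1-ux_0$, $Y=x_2-vx_0$ and $H=H_q$. Then $Q=XY-x_0H$, and
$$
M_q=\begin{pmatrix}0&H&X\\H&0&Y\\X&Y&2x_0\end{pmatrix}
\qquad\text{has}\qquad \det M_q=2QH_q.
$$
The space $T_{M_q}$ is the degree three part of the ideal of $2\times2$ minors,
which is generated by
$$
X^2,\quad Y^2,\quad H^2,\quad XH,\quad YH,\quad XY-2x_0H.
$$
Therefore $T_{M_q}+\langle Qx_0\rangle$ is the span of all cubic monomials in
$x_0,X,Y,H$ except $x_0^3$, $x_0^2X$ and $x_0^2Y$. In the chart $x_0=1$ the
functions $X,Y$ are local coordinates on $Q$ at $q$, and $H=XY$. Hence, for
$q\notin C$,
$$
T_{M_q}+\langle Qx_0\rangle=\ker j_q.
$$

\subsection{Lemma}\label{deform}
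Let $q_0\in K^2$ be a non-degenerate zero of $\sigma$. For small $t\neq0$ there is
a regular solution for $p(t)$, which tends to $2QH_{q_0}$ as $t\to0$.

\begin{proof}
For $q$ close to $q_0$, a symmetric matrix $N$ of linear forms and
$\delta,\mu\in K$ we define
$$
\Psi(q,N,\delta,\mu,t)=\frac1t\Bigl(\tfrac12\det(M_q+tN)
-\bigl(Q\,(H_q+t\delta x_0)+t\mu F\bigr)_t\Bigr)\ \in W.
$$
The expression in the outer brackets vanishes for $t=0$, so $\Psi$ is analytic
also at $t=0$. There we have
$$
\Psi=\tfrac12(d\det)_{M_q}(N)-\delta Qx_0-\mu F-E_{H_q},
$$
and so, by \ref{reducible},
$$
j_q(\Psi)=-\bigl(\mu+(E_{H_q}/F)(q),\ \sigma(q)\bigr).
$$
Take $t=0$, $q=q_0$ and choose $\mu$ such that $j_q(\Psi)=0$. By \ref{reducible}
we can then choose $N$ and $\delta$ such that $\Psi=0$.

At this point the differential of $\Psi$ with respect to $(q,N,\delta,\mu)$ is
surjective. In fact, the variables $N$ and $\delta$ give all of $\ker j_{q_0}$.
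Since $\Psi$ vanishes at the point, the composition of its differential with
$j_{q_0}$ is the differential of $j_q(\Psi)$, and this is surjective because
$q_0$ is non-degenerate.

Thus for each small $t\neq0$ there is a nearby zero of $\Psi$ at which this
differential is still surjective. For $M=M_q+tN$ we then have
$\det M\in\Lambda(p(t))$. The second term in the definition of $\Psi$ takes its
values in $\Lambda(p(t))$, so the image of the differential is contained in
$T_M+\Lambda(p(t))$. Hence $\det M$ is a regular solution.
\end{proof}

\subsection{Proposition}\label{criterion}
Assume that there is a triple $(F,p,c)$ such that all points of $J(C)[2]$ are
defined over $K$ and $\sigma$ has $50$ non-degenerate zeros in $K^2$. Then any
dense Zariski open subset of $U$ has a $K$-point for which all $305$ Cayley cubics
are defined over $K$.

\begin{proof}
If we change $F$ slightly, we can move the $p_j$ along with the smooth curve $C$,
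and all assumptions remain true by \ref{large}. So we may assume that $C$ lies in
the open set of \ref{255}. The $255$ Cayley cubics which contain $C$ are then
defined over $K$.

Let $S$ be one of them. As $S\cap Q=C$ is smooth, the nodes of $S$ are not on $Q$.
They span $\PP^3$, so evaluation at the nodes is an isomorphism on $Q\cdot L$. By
\ref{symmetroids} we get $T_S\cC+\Lambda_C=W$, so $S$ is a regular solution for
$p$.

These $255$ surfaces and the $50$ surfaces $QH_q=0$, with $q$ one of the given
zeros of $\sigma$, are $305$ distinct points of $\PP(W)$. Choose disjoint
neighbourhoods of them. By \ref{regular} and Lemma \ref{deform}, for small
$t\neq0$ each neighbourhood contains a regular solution for $p(t)$. The same is
then true for all $p'$ close to $p(t)$, and we can take such a $p'$ in the given
Zariski open subset. The $305$ solutions are symmetroids through $p'\in U$, so
they are Cayley cubics.
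\end{proof}

\section{Fibre products}

\subsection{}
We now construct triples for which the zeros of $\sigma$ can be written down.
Only two of the fifteen points will move.

\subsection{The determinants}\label{determinants}
Let
$$
\alpha=\frac{A(u)}{a(u)},\qquad\beta=\frac{B(u)}{b(u)},\qquad
\gamma=\frac{P(v)}{R(v)}
$$
be rational functions over $K$ of degrees $3$, $2$ and $3$. We regard numerator
and denominator as coprime binary forms of that degree. We define
$$
F=\det\begin{pmatrix}A&P\\a&R\end{pmatrix},\qquad
G=\det\begin{pmatrix}B&P\\b&R\end{pmatrix},\qquad
\Delta=\det\begin{pmatrix}A&B\\a&b\end{pmatrix}.
$$
Then $F=0$ is the curve $C$ on which $\alpha(u)=\gamma(v)$, and we use the same
letter $F$ for a cubic form with this restriction to $Q$. The curve $G=0$, on
which $\beta(u)=\gamma(v)$, has bidegree $(2,3)$. The roots of the quintic
$\Delta$ are the solutions of $\alpha(u)=\beta(u)$. For $\phi=G/F$ a direct
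computation gives
\begin{equation}\label{phiv}
\partial_v\phi=-\,\Delta(u)\,(P'R-PR')(v)\,/\,F^2.
\end{equation}

We also fix a point $u_1\in K$. We put $A_z=A-za$, $B_z=B-zb$, $P_z=P-zR$, read
homogeneously in $z\in\PP^1$, and we define the Wronskian
$$
w_z(u)=\bigl((u-u_1)B_z\bigr)'A_z-(u-u_1)B_zA_z'.
$$
It is a form of degree four in $u$ and of degree two in $z$, and up to a scalar
it does not depend on the choice of the coordinate $u$. We have
\begin{equation}\label{phiu}
F^2\,\partial_u\bigl((u-u_1)\phi\bigr)=R(v)^2\,w_{\gamma(v)}(u).
\end{equation}

\subsection{Admissible functions}\label{admissible}
We say that $z\in\PP^1(K)$ is \emph{split} if $\gamma^{-1}(z)$ consists of three
distinct $K$-points. This is an open condition on $z$. We call
$(\alpha,\beta,\gamma,u_1)$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\alpha$ and $\gamma$ have no critical value in common;
\item[(A2)] $\gamma$ has four distinct critical points in $\PP^1(K)$, and for each
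critical value $z$ of $\gamma$ the form $w_z$ has four distinct roots in
$\PP^1(K)$;
\item[(A3)] $\Delta$ has five distinct roots $r_1,\ldots,r_5$ in $\PP^1(K)$, all
different from $u_1$;
\item[(A4)] $\alpha(u_1)$ and $\beta(u_1)$ are split, and so is any $z$ with
$w_z(r_i)=0$ for some $i$.
\end{enumerate}
Condition (A1) implies that $C$ is smooth.

\subsection{Lemma}\label{two roots}
Assume (A3) and let $z_i=\alpha(r_i)=\beta(r_i)$. Then the quadratic form
$z\mapsto w_z(r_i)$ has two distinct roots in $\PP^1(K)$, one of which is $z_i$.
We denote the other one by $z_i^*$.

\begin{proof}
We may assume that $r_i\neq\infty$. At $r_i$ we have $(B,b)=\lambda(A,a)$ for some
$\lambda\in K^*$, and thus, with all functions evaluated at $r_i$,
$$
w_z=A_z\cdot\bigl(\lambda A_z+(r_i-u_1)(B_z'-\lambda A_z')\bigr).
$$
The first factor vanishes at $z_i$. The two linear forms $A_z$ and
$B'_z-\lambda A_z'$ in $z$ are independent, since their determinant is, up to sign,
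$$
A(b'-\lambda a')-a(B'-\lambda A')=\Delta'(r_i)\neq0.\qedhere
$$
\end{proof}

\subsection{The fifteen points}\label{points}
In the rest of this section $(\alpha,\beta,\gamma,u_1)$ is admissible. As $\beta$
has only two critical points, we may assume that $r_1$ is not one of them. Then
$\beta^{-1}(z_1)$ consists of two distinct $K$-points. Moreover $z_1$ is split.
So for $u_2$ close to $r_1$ the values $\alpha(u_2)$ and $\beta(u_2)$ are split
and $\beta^{-1}(\alpha(u_2))$ consists of two distinct $K$-points. We fix such a
$u_2$. By avoiding finitely many values we arrange that $u_2$ differs from $u_1$,
from the $r_i$ and from the roots of the forms $w_z$ in (A2), and that
$$
\alpha(u_2)\notin\{\alpha(u_1),\beta(u_1),z_1,\ldots,z_5,z_1^*,\ldots,z_5^*\},
\qquad\beta(u_2)\neq\alpha(u_1).
$$
Note that $\alpha(u_j)\neq\beta(u_j)$ for $j=1,2$, because $\Delta(u_j)\neq0$.

We now change the coordinates $u$ and $v$ over $K$ so that all the points just
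mentioned are finite, as well as the critical points of $\gamma$ and the
preimages under $\beta$ and $\gamma$ of the values $\alpha(u_j)$, $\beta(u_j)$,
$z_i$, $z_i^*$.

For $j=1,2$ we choose $v_j\in K$ with $\gamma(v_j)=\alpha(u_j)$ and we put
$p_j=(u_j,v_j)\in C$. Then $v_1\neq v_2$. The intersection number of $C$ and
$G=0$ is $15$, and both curves contain the $15$ distinct $K$-points $(r_i,v)$
with $\gamma(v)=z_i$. So these points form the divisor of $G$ on $C$. We omit two
of the three points with $u=r_1$, say $p'$ and $p''$, and we call the remaining
ones $p_3,\ldots,p_{15}$.

\subsection{Lemma}\label{independent}
For these points we have $\Lambda(p)=\Lambda_C$.

\begin{proof}
An element of $\Lambda(p)$ restricts to a section of
$$
\cO_C(3,3)(-p_1-\ldots-p_{15})\cong\cO_C(1,0)(p'+p''-p_1-p_2).
$$
The points $p'$ and $p''$ have different $v$-coordinates, so
$\cO_C(0,1)(-p'-p'')$ has no sections. As $\omega_C=\cO_C(1,1)$, Riemann--Roch
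gives $h^0(\cO_C(1,0)(p'+p''))=2$. The sections of this bundle are thus the
polynomials of degree at most one in $u$. Such a section vanishes at $p_1$ and
$p_2$ only if it is zero.
\end{proof}

\subsection{The equations for the zeros}\label{equations}
For $\eta\in K$ we put
$$
c_1=\eta(u_1-u_2)G(p_1),\qquad c_2=(u_2-u_1)G(p_2),\qquad c_3=\ldots=c_{15}=0.
$$
Comparing values at the $p_j$ we see that, up to a multiple of $F$, the
restriction of $E_h$ to $Q$ is
$$
\bigl(\eta\,h(p_1)(u-u_2)+h(p_2)(u-u_1)\bigr)\,G.
$$
Let $v_0=(\eta v_1+v_2)/(1+\eta)$. From \ref{sigma} we get
$\sigma=\sigma_1\,du+\sigma_2\,dv$ with
\begin{align*}
\sigma_1&=\eta(u-u_1)(v-v_1)\,\partial_u\bigl((u-u_2)\phi\bigr)
 +(u-u_2)(v-v_2)\,\partial_u\bigl((u-u_1)\phi\bigr),\\
\sigma_2&=(1+\eta)(u-u_1)(u-u_2)(v-v_0)\,\partial_v\phi.
\end{align*}

\subsection{Proposition}\label{fifty}
For small $\eta\neq0$ the one-form $\sigma$ has $50$ non-degenerate zeros in
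$K^2$.

\begin{proof}
Let $e_1,\ldots,e_4$ be the critical points of $\gamma$. They differ from $v_2$,
since $\gamma(v_2)$ is split, and hence from $v_0$, which is close to $v_2$. By
(\ref{phiv}), the polynomial $F^2\sigma_2$ vanishes, with multiplicity one, on
the twelve distinct lines
$$
u=u_1,\quad u=u_2,\quad u=r_i\ \ (1\leq i\leq5),\qquad
v=v_0,\quad v=e_m\ \ (1\leq m\leq4).
$$
We determine the zeros of $\sigma_1$, outside $C$, on each of them.

On the line $u=u_1$ we have $\sigma_1=(u_1-u_2)(v-v_2)\phi$. The zeros are $v_2$
and the three points of $\gamma^{-1}(\beta(u_1))$. As $\alpha(u_1)$, $\alpha(u_2)$
and $\beta(u_1)$ are distinct, these are four simple zeros and they are not on $C$.

On the line $u=u_2$ we have $\sigma_1=\eta(u_2-u_1)(v-v_1)\phi$. In the same way
we find four simple zeros, namely $v_1$ and the points of
$\gamma^{-1}(\beta(u_2))$.

On the line $u=r_i$ the function $\phi$ is constant. Thus
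$F\partial_u\phi=\partial_uG-\phi\,\partial_uF$ is a polynomial of degree at most
three in $v$, and $F\sigma_1$ is one of degree at most four. On this line $F$ is a
non-zero multiple of $P_{z_i}$. So for $\eta=0$, by (\ref{phiu}) and Lemma
\ref{two roots}, $F\sigma_1$ is a non-zero multiple of $(v-v_2)P_{z_i^*}(v)$. As
$z_i^*$ is split and $z_i$, $z_i^*$, $\alpha(u_2)$ are distinct, it has four
simple roots in $K$, none of which lies on $C$. This remains true for small $\eta$.

At each of the $28$ zeros found so far, the value $\gamma(v)$ is split. So none of
them lies on a line $v=e_m$.

On the line $v=v_0$ we use $v_0-v_2=-\eta(v_0-v_1)$ to get
$$
\sigma_1=\eta(v_0-v_1)(u_2-u_1)\phi.
$$
As $\gamma(v_0)$ is close to $\alpha(u_2)$, the equation $\beta(u)=\gamma(v_0)$
has two simple roots in $K$. They differ from $u_1$, $u_2$ and the $r_i$, because
$\alpha(u_2)$ differs from $\beta(u_1)$, $\beta(u_2)$ and the $z_i$. In particular
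these two zeros of $G$ are not on $C$.

On the line $v=e_m$ the function $F^2\sigma_1$ is a polynomial of degree at most
five in $u$, since the Wronskian of two cubics has degree at most four. Let
$z=\gamma(e_m)$. For $\eta=0$ this polynomial is a non-zero multiple of
$(u-u_2)w_z(u)$, which has five simple roots in $K$. We check that they do not lie
on $C$, that is, that they are not roots of $A_z$. The value $z$ is not split, so
it differs from $\alpha(u_1)$, $\alpha(u_2)$ and the $z_i$. Hence a root of $A_z$
is different from $u_1$ and $u_2$ and is not a root of $B_z$. It is a simple root
by (A1), so $w_z=-(u-u_1)B_zA_z'\neq0$ there. Thus for small $\eta$ we get five
simple zeros on this line.

Altogether we have found
$$
4+4+5\cdot4+2+4\cdot5=50
$$
zeros of $\sigma$, and each lies on only one of the twelve lines. At such a point
$\sigma_2$ is a local equation for the line and the restriction of $\sigma_1$ to
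the line has a simple zero. So the zero is non-degenerate.
\end{proof}

\section{An example}

\subsection{The functions}\label{example}
It remains to find admissible functions for which $J(C)[2]$ is rational. For a
small $s\in K^*$ we put $\epsilon=143^2s^6$ and
$$
\alpha=\frac{u^3-147s^2u}{1-147s^2u^2},\qquad
\beta=\frac{28-4u-35u^2}{u^2-7u-5},\qquad
\gamma=\frac{v^2+\epsilon}{v+\epsilon v^3}.
$$
We have $\alpha(1/u)=1/\alpha(u)$ and $\gamma(1/v)=1/\gamma(v)$. The constants in
$\alpha$ and $\gamma$ are chosen because of the identity
\begin{equation}\label{sextic}
(x^3-147x)^2-4\cdot143^2=(x^2-2^2)(x^2-11^2)(x^2-13^2).
\end{equation}

\subsection{Lemma}\label{example admissible}
Let $u_1\in K^*$ be small. Then $(\alpha,\beta,\gamma,u_1)$ is admissible for all
sufficiently small $s\in K^*$.

\begin{proof}
First let $s=0$, so $\alpha=u^3$. Then
$$
\Delta=u^3b-B=(u^2-1)(u^2-4)(u-7).
$$
As $b$ has no rational root, this also shows that $B$ and $b$ are coprime. Put
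$f=(u-u_1)B$ and $g=(u-u_1)b$. Then
$$
w_0=u^2(uf'-3f),\qquad w_\infty=g',
$$
where the quartic form $w_\infty$ has a double root at $u=\infty$. For $u_1=0$ we
find
$$
uf'-3f=4u(u-14),\qquad g'=(3u+1)(u-5).
$$
So for small $u_1\neq0$ each of these two quadratic polynomials has two distinct
roots in $K$, and these are not roots of $\Delta$. The roots of $uf'-3f$ are
non-zero, since $f(0)=-28u_1\neq0$. We also have $\beta(u_1)\in K^*$. We fix such a
$u_1$ and let $s$ tend to zero.

Condition (A3) holds for $s=0$, hence for small $s$. If $z\in K$ depends on $s$
and tends to some $z_0\in K^*$, then the cubic form $P_z$ tends to a form with the
three simple roots $0,z_0,\infty$, so $z$ is split for small $s$. This applies to
$\alpha(u_1)$ and $\beta(u_1)$. It also applies to the roots $z_i,z_i^*$ of Lemma
\ref{two roots}, because for $s=0$ neither $w_0$ nor $w_\infty$ vanishes at $r_i$.
This proves (A4).

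We have $P'R-PR'=-\epsilon v^4+(1-3\epsilon^2)v^2-\epsilon$. After substituting
$v=s^3y$ and dividing by $s^6$, this tends to $y^2-143^2$. Thus $\gamma$ has two
critical points in $K$ which are asymptotic to $\pm143s^3$, with critical values
asymptotic to $\pm286s^3$. The other two critical points and values are the
inverses of these. In the same way the critical points of $\alpha$ are asymptotic
to $\pm7s$ and their inverses, with critical values asymptotic to $\mp686s^3$ and
their inverses. This proves (A1) and the first half of (A2).

Let $z$ be one of the two small critical values of $\gamma$. Then $w_z$ tends to
$u^2(uf'-3f)$, so it has two roots in $K$ close to those of $uf'-3f$. Moreover
$A_z(sx)=O(s^3)$, and so
$$
s^{-2}w_z(sx)\longrightarrow-f(0)(3x^2-147).
$$
This gives two more roots in $K$, asymptotic to $\pm7s$. For the two large
critical values we replace $u$ and $z$ by their inverses. This preserves $\alpha$
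and replaces $f$ by $u^3g(1/u)$, which has constant term $1$. The same argument
then gives two roots close to those of $g'$ and two roots asymptotic to
$\pm1/(7s)$.
\end{proof}

\subsection{Lemma}\label{torsion}
For small $s\in K^*$, all points of $J(C)[2]$ are defined over $K$.

\begin{proof}
The polynomial
$$
s^{-6}F(sx,s^3y)=(x^3-147x)\,y\,(1+\epsilon s^6y^2)-(1-147s^4x^2)(y^2+143^2)
$$
has coefficients in $k[[\tau]]$. Its reduction modulo $\tau$ defines the curve
$$
D:\quad y^2-(x^3-147x)y+143^2=0.
$$
By (\ref{sextic}), $D$ is a smooth affine curve of genus two whose six Weierstrass
points are rational. Hence all points of $J(D)[2]$ are defined over $k$.

Let $K'/K$ be a finite Galois extension, with residue field $k'$, over which $C$
has stable reduction and all points of $J(C)[2]$ are defined. The generic point
of $D$ defines a discrete valuation on $K'(C)$ with residue field $k'(D)$. It is
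invariant under ${\rm Gal}(K'/K)$, which acts on $k'(D)$ through $k'$ and fixes
$x$ and $y$. The involution $(u,v)\mapsto(1/u,1/v)$ of $C$ gives a second
valuation with the same properties. The two are distinct, since $u$ has positive
value for the first and negative value for the second.

A regular model of $C$ which dominates the stable model has only rational curves
as additional components (cf.\ \cite{Li}, Chapters 9 and 10). Hence both
valuations belong to components of the stable reduction. Their genera add up to
four, so the Jacobian of the stable reduction is $J(D)\times J(D)$, and $J(C)$ has
good reduction over $K'$ with this special fibre (\cite{BLR}, sections 9.2 and
9.4). Specialization is thus a Galois equivariant isomorphism from $J(C)[2]$ to
$J(D)[2]\times J(D)[2]$, and on the latter group the action is trivial.
\end{proof}

\section{The $305$ Cayley cubics}

\subsection{Theorem}\label{main}
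Let $k$ be a large field of characteristic zero. There is a Zariski dense set of
configurations of $15$ points in $\PP^3(k)$ which lie on exactly $305$ Cayley
cubics, all of them defined over $k$.

\begin{proof}
By Lemma \ref{example admissible} and Lemma \ref{torsion} there are admissible
functions over $K=k((\tau))$ for which $J(C)[2]$ is defined over $K$. By Lemma
\ref{independent} and Proposition \ref{fifty} they give a triple $(F,p,c)$ which
satisfies the assumptions of Proposition \ref{criterion}.

Let $U'\subset U$ be a dense Zariski open subset defined over $k$, and let
$\tilde U\to U'$ be the finite \'etale cover which parametrizes the orderings of
the $305$ Cayley cubics. Proposition \ref{criterion} says that $\tilde U$ has a
$K$-point. As $k$ is large, $\tilde U$ has a $k$-point (cf.\ \ref{large}).
\end{proof}

\subsection{Corollary}
There is a non-empty Euclidean open set of configurations of $15$ points in
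$\PP^3(\RR)$ which lie on $305$ real Cayley cubics. Given finitely many primes
$\ell$, one can take the points in $\PP^3(\QQ)$ and arrange that the $305$
surfaces are also defined over each $\QQ_\ell$.

\begin{proof}
For $k=\RR$ or $k=\QQ_\ell$, the set of points of $U(k)$ over which the cover of
\ref{U} splits completely is non-empty by the theorem. It is open because the
cover is finite \'etale. The last statement follows from weak approximation on
$(\PP^3)^{15}$.
\end{proof}

\subsection{Remark}
The one-form $\sigma$ is a local expression for a section of a rank two bundle on
$Q$. This bundle is the quotient of the bundle of $1$-jets of $\cO_Q(3,3)$ by the
jet of $F$, twisted by $\cO_Q(1,1)$. The quotient has $c_1=(7,7)$ and $c_2=34$, so
the second Chern number of the twist is $34+14+2=50$. This agrees with the
explanation of the difference between $305$ and $255$ which is recorded in
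\cite{RS}, section 4.

Question 8 of \cite{RS} asks whether the $280$ binodal cubics through $17$ points,
or the $800$ trinodal cubics through $16$ points, can all be real. Our argument
depends on the symmetric determinantal equation of a Cayley cubic and does not
settle these two cases.

\end{document}
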